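\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator*{\colim}{colim}
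\newcommand{\sC}{\mathscr{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\title{Ampleness for decompositions of the stable module $\infty$-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which collections of subgroups of a finite group $G$ give a subgroup, centraliser, or normaliser decomposition of the stable module $\infty$-category in characteristic $p$. Each decomposition exists precisely when certain subposets of the collection, one for each non-trivial elementary abelian $p$-subgroup, are $\F_p$-acyclic and simply connected. For finite-dimensional modules, simple connectivity is replaced by the absence of non-trivial finite quotients of the fundamental group. The main step is to identify all the maps of $G$-spaces that the stable module $\infty$-category inverts. This step rests on induction and the Mackey formula, and it extends to many infinite groups and coefficient rings.
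\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$, a prime divisor $p$ of its order, and a field $k$ of characteristic $p$. A conjugation-invariant set $\sC$ of subgroups, or \emph{collection}, gives three ways of approximating $BG$: by the classifying spaces of the members of $\sC$, of their centralisers, or of the normalisers of chains in $\sC$. Dwyer \cite{Dwyer} proved that a single condition decides whether these approximations are mod $p$ homology equivalences. All three are if $\sC$ is \emph{ample}, meaning that $\sC_{hG}\to BG$ is a mod $p$ homology equivalence, and none of them is otherwise.

The same question makes sense for the stable module $\infty$-category. Restriction of modules gives three \emph{comparison functors}, whose indexing categories are recalled in Section~\ref{sec:notation}:
\begin{description}
\item[Subgroup] $\StMod_{kG}\to\lim_{G/P\in\cO_\sC(G)^\op}\StMod_{kP}$.
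\item[Centraliser] $\StMod_{kG}\to\lim_{P\in\cF_\sC(G)}\StMod_{kC_G(P)}$.
\item[Normaliser] $\StMod_{kG}\to\lim_{[\sigma]\in\bar s\sC}\StMod_{kN_G(\sigma)}$.
\end{description}
We say that $\sC$ gives a subgroup, centraliser, or normaliser \emph{decomposition} if the corresponding functor is an equivalence. Mathew \cite[Corollary~9.16]{Mathew} obtained a symmetric monoidal subgroup decomposition whenever $\sC$ is closed under intersections and each elementary abelian $p$-subgroup lies in a member of $\sC$. Hunt \cite[Theorem~C]{Hunt} went on to treat five standard collections of $p$-subgroups:

\begin{theorem*}[Hunt]
The collections $\cS_p(G)$, $\cA_p(G)$, $\cB_p(G)$, $\cI_p(G)$, and $\cZ_p(G)$ give subgroup and normaliser decompositions. The collections $\cS_p(G)$, $\cA_p(G)$, and $\cZ_p(G)$ give centraliser decompositions.
\end{theorem*}

Since then, G\'omez \cite{Gomez} and G\'omez--Pol \cite{GP} have extended subgroup decompositions to many infinite groups and, in the second paper, to more general coefficient rings. All of these results give sufficient conditions, and Hunt notes at the end of \cite[Section~6]{Hunt} that an analogue of ampleness is missing. Here we give conditions that are both necessary and sufficient.

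Like Hunt, we extend $\StMod(-)$ from orbits to all $G$-spaces, so that each comparison functor is induced by a map $X\to *$. The problem is then to decide which maps of $G$-spaces become equivalences. We solve it for any \emph{induction system} $\cM$, which is roughly a family of stable $\infty$-categories $\cM(G/H)$ with restriction and induction functors obeying the Mackey formula. Write $\cM^{\Phi H}\subseteq\cM(G/H)$ for the objects that restrict to zero on every proper subgroup of $H$. We prove the following as Theorem~\ref{thm:general}.

\begin{alphatheorem}\label{thm:A}
Let $\cM$ be an induction system and $f\colon X\to Y$ a map of $G$-spaces. Then $f^*\colon\cM(Y)\to\cM(X)$ is fully faithful (respectively, an equivalence) if and only if
\[
(f^H)^*\colon\Fun(Y^H,\cM^{\Phi H})\to\Fun(X^H,\cM^{\Phi H})
\]
is fully faithful (respectively, an equivalence) for every finite subgroup $H\le G$.
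\end{alphatheorem}

For the stable module $\infty$-category, $\cM^{\Phi H}$ is non-zero exactly when $H$ belongs to the collection $\cA_p(G)$ of non-trivial elementary abelian $p$-subgroups. This leads to Theorem~\ref{thm:maps}:

\begin{alphatheorem}\label{thm:B}
Let $f\colon X\to Y$ be a map of $G$-spaces. The functor $f^*\colon\StMod(Y)\to\StMod(X)$ is fully faithful if and only if $f^E$ has $\F_p$-acyclic homotopy fibres for every $E\in\cA_p(G)$. It is an equivalence if and only if, in addition, every such $f^E$ is injective on fundamental groups.
\end{alphatheorem}

\noindent
Theorem~\ref{thm:rings} gives the corresponding statement for the groups and rings of \cite{GP}. After a separate analysis of finite-dimensional modules, we arrive at our main result (Theorem~\ref{thm:main}).

\begin{alphatheorem}\label{thm:C}
Let $\sC$ be any collection of subgroups of $G$. To the subgroup, centraliser, and normaliser comparison functors attach, respectively, the posets
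\[
\{P\in\sC:E\le P\},\qquad\{P\in\sC:P\le C_G(E)\},\qquad\{P\in\sC:E\le N_G(P)\},
\]
where $E$ ranges over $\cA_p(G)$. Each comparison functor
\begin{enumerate}
\item is fully faithful if and only if its posets are all $\F_p$-acyclic;
\item restricts to an equivalence on finite-dimensional modules if and only if its posets are all $\F_p$-acyclic and their fundamental groups have no non-trivial finite quotients;
\item is an equivalence if and only if its posets are all $\F_p$-acyclic and simply connected.
\end{enumerate}
\end{alphatheorem}

Section~\ref{sec:decompositions} shows that these conditions cannot be simplified in general. The three decompositions are logically independent, and conditions (i), (ii), and (iii) are distinct. Every non-empty finite poset occurs, and consequently no algorithm decides whether a collection gives a decomposition. For collections of non-trivial $p$-subgroups closed under $p$-overgroups there is nevertheless a group-theoretic answer. Granting Quillen's conjecture, a proof of which was announced in \cite{OpenAI}, the subgroup and normaliser decompositions exist exactly when the collection contains all non-trivial $p$-radical subgroups. Nothing else in the paper depends on that conjecture.

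\begin{remark}
That $f^*$ is an equivalence when all the $f^E$ are \emph{homotopy equivalences} already follows from Mathew's theorem and \cite[Section~5]{Hunt}. What is new in Theorem~\ref{thm:B} is the weakening of this hypothesis and the converse. Our hypotheses on $\cM$ are modelled on those of \cite{GP}. The proof of Theorem~\ref{thm:A} is an isotropy separation argument; geometric fixed points of parametrised objects appear in the work of Hilman--Kirstein--Kremer \cite{HKK} and Konovalov--Prikhodko \cite{KP}.
\end{remark}

\section{Notation and background}\label{sec:notation}

The group $G$ is finite, except in Sections~\ref{sec:induction} and~\ref{sec:general}, Theorem~\ref{thm:rings}, Remark~\ref{rem:infinite}, and the appendix, where it is a discrete group. Limits, colimits, and fibres are meant in the $\infty$-categorical sense. A poset is identified with its nerve. A space is \emph{$\F_p$-acyclic} if it has the mod $p$ homology of a point; in particular, it is non-empty and connected. Conditions on fundamental groups are imposed at all base points.

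We write $\cO(G)$ for the category of transitive $G$-sets, which we call \emph{orbits}. A \emph{$G$-space} $X$ is a presheaf of spaces on $\cO(G)$, and its value $X^H$ at $G/H$ is the space of maps $G/H\to X$. For a collection $\sC$, the full subcategory $\cO_\sC(G)\subseteq\cO(G)$ consists of the orbits with isotropy in $\sC$. The category $\cF_\sC(G)$ has the members of $\sC$ as objects and conjugation homomorphisms as morphisms. The poset $\bar s\sC$ consists of the conjugacy classes of non-empty chains $\sigma=(P_0<\dots<P_n)$ in $\sC$, ordered by inclusion up to conjugacy, and $N_G(\sigma)=\bigcap_iN_G(P_i)$.

The collection of all non-trivial $p$-subgroups is $\cS_p(G)$. Within it, $\cA_p(G)$ consists of the elementary abelian subgroups, $\cB_p(G)$ of the \emph{radical} subgroups $P=O_p(N_G(P))$, and $\cI_p(G)$ of the intersections of Sylow subgroups. Finally, $\cZ_p(G)$ consists of those $E\in\cA_p(G)$ that contain every central element of order $p$ of $C_G(E)$.

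The $\infty$-category $\StMod_{kG}$ is presentable, stable, $k$-linear, and symmetric monoidal, and a module is zero in it exactly when it is projective. Its compact objects, its dualisable objects, and the objects equivalent to finite-dimensional modules all coincide. They form a full subcategory $\stmod_{kG}$, which generates $\StMod_{kG}$. If $G$ is a $p$-group, then $k$ alone generates. The homotopy groups of the mapping spectrum $\map(k,M)$ are the Tate cohomology groups $\hat H^{-*}(G;M)$. We use the functor $G/H\mapsto\StMod_{kH}$ on $\cO(G)^\op$ described in \cite[Section~9.5]{Mathew} and \cite[Section~2]{Hunt}.

We also need Chouinard's theorem \cite{Chouinard}: for a commutative ring $R$ and a finite group $H$, an $RH$-module is projective if it is projective over every elementary abelian subgroup. Over $k$, the elementary abelian $p$-subgroups suffice.

\section{Induction along maps of $G$-spaces}\label{sec:induction}

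Let $\cM$ be a functor from $\cO(G)^\op$ to presentable stable $\infty$-categories and colimit-preserving functors. Extend it to $G$-spaces by
\[
\cM(X)=\lim_{T\to X}\cM(T),
\]
where $T$ ranges over orbits. The extension turns colimits into limits. A map $f\colon X\to Y$ induces $f^*\colon\cM(Y)\to\cM(X)$, and an object $N\in\cM(X)$ is zero if and only if $x^*N=0$ for every map $x$ from an orbit to $X$.

Suppose that $f^*$ has a left adjoint whenever $f$ is a map of orbits. Then both limits and colimits in $\cM(X)$ are computed termwise, so every $f^*$ has a left adjoint $f_!$ and a right adjoint $f_*$. A pullback square of $G$-spaces
\begin{equation}\label{eq:square}
\begin{tikzcd}
X'\arrow[r,"g'"]\arrow[d,"f'"']&X\arrow[d,"f"]\\
Y'\arrow[r,"g"]&Y
\end{tikzcd}
\end{equation}
therefore has a \emph{base change map} $f'_!g'^*\to g^*f_!$.

\begin{definition}
We call $\cM$ an \emph{induction system} if the following hold.
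\begin{enumerate}
\item[(I1)] Restriction along every map of orbits has a left adjoint.
\item[(I2)] The base change map is an equivalence whenever $X$, $Y$, and $Y'$ are orbits.
\item[(I3)] For every $H\le G$, an object of $\cM(G/H)$ is zero if its restrictions to all finite subgroups of $H$ are zero.
\end{enumerate}
\end{definition}

Condition (I2) is Mackey's double coset formula, and (I3) is automatic when $G$ is finite. Thus $\StMod(-)$ is an induction system. From now on, $\cM$ denotes an induction system. The next lemma is formal (compare \cite[Section~7]{GP}), and we prove it in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:basechange}
The base change map of every pullback square \eqref{eq:square} is an equivalence.
\end{lemma}

Let $C_f$ be the cofibre of the counit $f_!f^*\to\id$, and let $D_f$ be the cofibre of the unit $\id\to f^*f_!$. Both functors preserve colimits. The functor $f^*$ is fully faithful exactly when $C_f=0$, and is an equivalence exactly when $C_f=0$ and $D_f=0$. Apply Lemma~\ref{lem:basechange} to \eqref{eq:square} and to its transpose. It says that both $(g'^*,g^*)$ and $(g'_!,g_!)$ are maps between the adjunctions $f_!\dashv f^*$ and $f'_!\dashv f'^*$. They therefore commute with units and counits, which gives
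\begin{equation}\label{eq:commute}
\begin{aligned}
g^*C_f&\simeq C_{f'}g^*, &\qquad C_fg_!&\simeq g_!C_{f'},\\
g'^*D_f&\simeq D_{f'}g'^*, & D_fg'_!&\simeq g'_!D_{f'}.
\end{aligned}
\end{equation}

\section{Detecting equivalences on fixed points}\label{sec:general}

\begin{question}
For which maps $f\colon X\to Y$ of $G$-spaces is $f^*\colon\cM(Y)\to\cM(X)$ an equivalence?
\end{question}

We will compare $\cM(X)$ with local systems on the spaces $X^H$. The comparison commutes with $C_f$ and $D_f$ and detects zero objects, which gives a sufficient condition. Every local system is a retract of one coming from $\cM(X)$, and this makes the condition necessary.

Fix a finite subgroup $H\le G$. Let $\partial_H$ be the subpresheaf of $G/H$ formed by the non-invertible maps $G/K\to G/H$, that is, those with $|K|<|H|$. For each $G$-space $X$ we have maps
\[
\partial_H\times X\xrightarrow{\;j\;}G/H\times X\xrightarrow{\;q\;}X.
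\]
Let $\cK_H(X)\subseteq\cM(G/H\times X)$ be the kernel of $j^*$. Then $\cM^{\Phi H}=\cK_H(*)$ consists of the objects of $\cM(G/H)$ that vanish on every proper subgroup of $H$. It is closed under limits and colimits.

\begin{lemma}\label{lem:kernel}
Pulling back along the maps $(\id,x)\colon G/H\to G/H\times X$, for $x\in X^H$, defines a natural equivalence
\[
\cK_H(X)\xrightarrow{\;\sim\;}\Fun(X^H,\cM^{\Phi H}).
\]
\end{lemma}

\begin{proof}
Products with a fixed $G$-space and the functor $(-)^H$ preserve colimits. Hence both sides turn colimits in $X$ into limits, and we may assume that $X$ is an orbit. The $G$-set $G/H\times X\cong G\times_HX$ then has one orbit $G/H$ for each point of $X^H$, and each of these contributes a factor $\cM^{\Phi H}$ to $\cK_H(X)$. Its other orbits have smaller isotropy. The map $j$ is an equivalence over them, so they contribute zero.
\end{proof}

We identify the two sides of Lemma~\ref{lem:kernel}. Since $j$ is a monomorphism, Lemma~\ref{lem:basechange} gives $\id\simeq j^*j_!$. The cofibre $\phi=C_j$ of $j_!j^*\to\id$ therefore takes values in $\cK_H(X)$, is the identity on $\cK_H(X)$, and kills the image of $j_!$. Define
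\[
\Phi^H=\phi q^*\colon\cM(X)\to\Fun(X^H,\cM^{\Phi H}).
\]
By \eqref{eq:commute}, $\phi$ commutes with pullback. Thus $\Phi^Hf^*\simeq(f^H)^*\Phi^H$, and $\Phi^HN$ is the local system
\begin{equation}\label{eq:value}
x\longmapsto\phi(x^*N).
\end{equation}
We write $C_{f^H}$ and $D_{f^H}$ for the cofibres of the counit and unit of $(f^H)_!\dashv(f^H)^*$ on local systems with values in $\cM^{\Phi H}$.

\begin{lemma}\label{lem:phi}
Let $f\colon X\to Y$ be a map of $G$-spaces.
\begin{enumerate}
\item For $M\in\cM(Y)$ and $N\in\cM(X)$, we have $\Phi^HC_fM\simeq C_{f^H}\Phi^HM$ and $\Phi^HD_fN\simeq D_{f^H}\Phi^HN$.
\item If $\Phi^HN=0$ for every finite $H\le G$, then $N=0$.
\item Every $L\in\cK_H(X)$ is a retract of $\Phi^H(q_!L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $h=G/H\times f$ and $M'=q^*M$, so that $q^*C_fM\simeq C_hM'$ by \eqref{eq:commute}. Consider the cofibre sequence
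\[
C_h(j_!j^*M')\to C_hM'\to C_h(\phi M').
\]
By \eqref{eq:commute}, its first term lies in the image of $j_!$ and its last term lies in the kernel of $j^*$. Applying $\phi$ gives $\phi C_hM'\simeq C_h\phi M'$.

By Lemma~\ref{lem:basechange}, both $h^*$ and $h_!$ preserve the kernels of $j^*$, so the adjunction $h_!\dashv h^*$ restricts to these kernels. Lemma~\ref{lem:kernel} identifies the restricted right adjoint with $(f^H)^*$. Hence $C_h$ restricts to $C_{f^H}$, which proves the first formula. The same argument applies to $D_h$.

(ii) We show by induction on $|H|$ that $x^*N=0$ for every $x\colon G/H\to X$ with $H$ finite. The inductive hypothesis says that $x^*N\in\cM^{\Phi H}$. Hence $x^*N\simeq\phi(x^*N)$, which vanishes by \eqref{eq:value}. Condition (I3) extends the conclusion to all orbits.

(iii) Base change identifies $q^*q_!L$ with $p_{1!}p_2^*L$, where $p_1$ and $p_2$ are the two projections $G/H\times G/H\times X\to G/H\times X$. The diagonal is one of the orbits of $G/H\times G/H$, and it contributes a direct summand $L$. Now apply $\phi$.
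\end{proof}

\begin{theorem}\label{thm:general}
The functor $f^*\colon\cM(Y)\to\cM(X)$ is fully faithful (respectively, an equivalence) if and only if the same is true of $(f^H)^*\colon\Fun(Y^H,\cM^{\Phi H})\to\Fun(X^H,\cM^{\Phi H})$ for every finite subgroup $H\le G$.
\end{theorem}

\begin{proof}
If every $C_{f^H}$ vanishes, then $C_f=0$ by parts (i) and (ii) of Lemma~\ref{lem:phi}. If $C_f=0$, then $C_{f^H}$ vanishes on the image of $\Phi^H$ by part (i), and so vanishes identically by part (iii). In the same way, $D_f=0$ if and only if every $D_{f^H}$ vanishes.
\end{proof}

\section{The maps inverted by the stable module $\infty$-category}

To apply Theorem~\ref{thm:general}, we must know which maps of spaces induce equivalences on local systems, and which of the coefficient categories are non-zero. For ordinary linear local systems, the first half of the next lemma is due to Chuang--Lazarev \cite{CL}, and the maps in the second half are studied in \cite{RWZ}.

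\begin{lemma}\label{lem:local}
Let $\cD$ be a non-zero, presentable, stable, $\Z$-linear $\infty$-category in which $p$ acts nilpotently on every object. Let $g\colon X\to Y$ be a map of spaces. Then $g^*\colon\Fun(Y,\cD)\to\Fun(X,\cD)$ is fully faithful if and only if the fibres of $g$ are $\F_p$-acyclic. It is an equivalence if and only if, in addition, $g$ is injective on fundamental groups.
\end{lemma}

\begin{proof}
Let $A\in\cD$ be non-zero and let $V$ be a complex of abelian groups. Write $V/p$ for the cofibre of multiplication by $p$. If $V/p\simeq0$, then $p$ acts both invertibly and nilpotently on $V\otimes_\Z A$, which must vanish. Otherwise a shift of $\F_p$ is a summand of $V/p$. A shift of $A/p\neq0$ is then a summand of $(V\otimes_\Z A)/p$, so $V\otimes_\Z A\ne0$. The colimit $Z\otimes A$ of the constant diagram on a space $Z$ is $C_*(Z;\Z)\otimes_\Z A$. It follows that a map $Z\to Z'$ induces an equivalence $Z\otimes A\to Z'\otimes A$ exactly when it is a mod $p$ homology equivalence.

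The counit $g_!g^*L\to L$ has value $F_y\otimes L(y)\to L(y)$ at $y\in Y$, where $F_y$ is the fibre of $g$. This proves the first assertion; for necessity, take $L$ constant and non-zero.

Now assume that the fibres are $\F_p$-acyclic. They are connected, so $g$ is bijective on components and we may take $X$ and $Y$ to be connected. Choose $x\in X$. The objects $x_!A$ generate $\Fun(X,\cD)$ under colimits, and the unit on $x_!A$ has value $\Omega X\otimes A\to\Omega Y\otimes A$ at $x$. Thus $g^*$ is an equivalence if and only if $\Omega g$ is a mod $p$ homology equivalence.

If $\Omega g$ is such an equivalence, then $H_0$ shows that $\pi_1(g)$ is bijective. Conversely, suppose that $\pi_1(g)$ is injective, and let $F$ be the fibre of $g$. The fibration $\Omega X\to\Omega Y\to F$ is pulled back from the path fibration of $X$ along $F\to X$, and this last map is trivial on $\pi_1$. The Serre spectral sequence therefore has constant coefficients. As $F$ is $\F_p$-acyclic, it shows that $\Omega g$ is a mod $p$ homology equivalence.
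\end{proof}

The next construction is a standard one from Carlson's theory of rank varieties \cite{Carlson}.

\begin{lemma}\label{lem:W}
For every non-trivial elementary abelian $p$-group $E$, there is a finite-dimensional $kE$-module $W$ that is free over every proper subgroup and has $\hat H^0(E;W)\neq0$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ be a basis of $E$. Choose a finite extension $K$ of $k$ containing elements $\alpha_1,\dots,\alpha_r$ that are linearly independent over $\F_p$, and put
\[
u=\sum_i\alpha_i(g_i-1),\qquad W=KE/(u).
\]
Let $J$ be the augmentation ideal of $KE$, so that $J/J^2\cong K\otimes_{\F_p}E$. Every element of $J$ has $p$-th power zero. Consequently any lift $y_1,\dots,y_r$ of a basis of $J/J^2$ gives an isomorphism $KE\cong K[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p)$.

Let $E'$ be the kernel of a non-zero homomorphism $\lambda\colon E\to\F_p$, with basis $h_1,\dots,h_{r-1}$. Since $\sum_i\alpha_i\lambda(g_i)\ne0$, the elements $h_1-1,\dots,h_{r-1}-1,u$ lift a basis of $J/J^2$. So $KE'\to W$ is an isomorphism, and $W$ is free over $kE'$. Finally, the norm element spans the socle of $KE$ and hence lies in $(u)$. It acts as zero on $W$, so $\hat H^0(E;W)=W^E\neq0$.
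\end{proof}

\begin{theorem}\label{thm:maps}
For a map $f\colon X\to Y$ of $G$-spaces, $f^*\colon\StMod(Y)\to\StMod(X)$ is fully faithful if and only if $f^E$ has $\F_p$-acyclic fibres for every $E\in\cA_p(G)$. It is an equivalence if and only if, in addition, every such $f^E$ is injective on fundamental groups.
\end{theorem}

\begin{proof}
The $\infty$-category $\StMod^{\Phi H}$ consists of the $kH$-modules that are projective over all proper subgroups. It is zero for $H=1$, and by Chouinard's theorem it is zero for every other $H\notin\cA_p(G)$. For $H\in\cA_p(G)$ it is non-zero by Lemma~\ref{lem:W}, and it is $k$-linear. Now combine Theorem~\ref{thm:general} with Lemma~\ref{lem:local}.
\end{proof}

The argument carries over to the setting of G\'omez and Pol. Let $G$ be a discrete group with a finite-dimensional classifying space for proper actions, and let $R$ be a commutative Noetherian ring of finite global dimension. They show in \cite[Sections~3, 6, and~7]{GP} that $G/H\mapsto\StMod_{RH}$ is a functor satisfying (I1)--(I3). For finite $H$, the homotopy category of $\StMod_{RH}$ is the category of $R$-projective $RH$-modules modulo projectives.

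\begin{theorem}\label{thm:rings}
For such $G$ and $R$, a map $f$ of $G$-spaces induces a fully faithful functor of stable module $\infty$-categories if and only if $f^E$ has $\F_\ell$-acyclic fibres whenever $\ell$ is a prime not invertible in $R$ and $E\le G$ is a non-trivial finite elementary abelian $\ell$-subgroup. It induces an equivalence if and only if, in addition, these maps $f^E$ are injective on fundamental groups.
\end{theorem}

\begin{proof}
For finite $H$, the $\infty$-category $\StMod_{RH}$ is $R$-linear. Multiplication by $|H|$ on an $R$-projective module $M$ factors through the projective module $RH\otimes_RM$, so it is stably zero. Together with Chouinard's theorem, this shows that $\StMod^{\Phi H}=0$ unless $H$ is one of the listed subgroups $E$. It also shows that $\ell$ acts nilpotently on $\StMod^{\Phi E}$.

Given such an $E$, choose a residue field of $R$ of characteristic $\ell$, and let $W$ be the module of Lemma~\ref{lem:W} over that field. If $d$ is the global dimension of $R$, then $W$ has projective dimension at most $d$ over $RE'$ for every $E'<E$. A $d$-th syzygy of $W$ over $RE$ is therefore projective over each $RE'$, and in particular over $R$. It has non-zero Tate cohomology, so it is a non-zero object of $\StMod^{\Phi E}$. Apply Theorem~\ref{thm:general} and Lemma~\ref{lem:local}.
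\end{proof}

\section{Finite-dimensional modules}

We return to a finite group $G$ and the field $k$. For a $G$-space $X$, let $\stmod(X)\subseteq\StMod(X)$ consist of the objects $N$ such that $x^*N\in\stmod_{kH}$ for every $x\colon G/H\to X$. This is the limit of the $\infty$-categories $\stmod_{kH}$ over the orbits mapping to $X$, so $\stmod(-)$ also turns colimits into limits. We consider only the map $\pi\colon X\to*$, which is the case needed for decompositions.

\begin{theorem}\label{thm:small}
The functor $\pi^*\colon\stmod_{kG}\to\stmod(X)$ is an equivalence if and only if, for every $E\in\cA_p(G)$, the space $X^E$ is $\F_p$-acyclic and every finite-dimensional $k$-linear representation of $\pi_1(X^E)$ is trivial.
\end{theorem}

\begin{proof}
Suppose that $\pi^*$ is fully faithful on $\stmod_{kG}$. Let $M$ be finite-dimensional and put $Q=C_\pi M$. For every finite-dimensional $M'$ we have
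\[
0\simeq\map(Q,M')\simeq\map(M'^\vee,Q^\vee),
\]
where $(-)^\vee$ is the $k$-linear dual. So $Q^\vee$ is projective, and hence injective. Then $Q$ is flat, and hence projective. Thus $C_\pi$ kills a set of generators and is zero. By Theorem~\ref{thm:maps}, every $X^E$ is $\F_p$-acyclic. For both directions we may therefore assume this acyclicity, so that $\pi^*$ is fully faithful on $\StMod_{kG}$.

Assume the condition on representations, and let $N\in\stmod(X)$. For $E\in\cA_p(G)$, consider the local system
\[
L\colon X^E\to\StMod_{kE},\qquad x\mapsto x^*N.
\]
Each $\hat H^n(E;L(x))$ is finite-dimensional, so $\pi_1(X^E)$ acts trivially on it. Since $k$ is compact, the skeletal filtration of $X^E$ gives a convergent spectral sequence
\[
H_s\bigl(X^E;\hat H^{-t}(E;L(x))\bigr)\Longrightarrow\hat H^{-s-t}(E;\colim L).
\]
Its coefficients are constant $\F_p$-vector spaces, so it is concentrated in $s=0$. As $k$ generates $\StMod_{kE}$, the map $L(x)\to\colim L$ is an equivalence for each $x$. Hence $L$ is constant, and by \eqref{eq:value} so is $\Phi^EN$.

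The functor $(\pi^E)^*$ is fully faithful, so $D_{\pi^E}$ kills constant local systems. Lemma~\ref{lem:phi}(i) and (ii) now give $D_\pi N=0$, that is, $N\simeq\pi^*M$ with $M=\pi_!N$. The restriction of $M$ to each $E\in\cA_p(G)$ is dualisable, because $X^E$ is non-empty. Dualisability in a limit of symmetric monoidal $\infty$-categories is tested termwise \cite[Proposition~4.6.1.11]{HA}. Mathew's decomposition for $\cA_p(G)\cup\{1\}$ therefore shows that $M$ is dualisable, so $M\in\stmod_{kG}$.

Conversely, let $V$ be a non-trivial finite-dimensional representation of some $\pi_1(X^E)$, and take $W$ as in Lemma~\ref{lem:W}. Then $V\otimes_kW$ defines a local system
\[
L\in\Fun(X^E,\StMod^{\Phi E})\simeq\cK_E(X)\subseteq\StMod(G/E\times X).
\]
Its restriction to an orbit over $G/E\times X$ is zero if the isotropy has order less than $|E|$, and is a conjugate of $V\otimes_kW$ otherwise. Put $N=q_!L$. By Lemma~\ref{lem:basechange}, each $x^*N$ is a finite sum of modules induced from such restrictions, so $N\in\stmod(X)$.

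If $N$ were in the image of $\pi^*$, then $\Phi^EN$ would be constant. By Lemma~\ref{lem:phi}(iii), $L$ would be a retract of a constant local system. The group $\pi_1(X^E)$ would then act trivially on $\hat H^0(E;V\otimes_kW)=V\otimes_k\hat H^0(E;W)$, which it does not.
\end{proof}

\section{The collections that give decompositions}\label{sec:decompositions}

Let $\sC$ be a collection. Dwyer's construction attaches three $G$-spaces to it:
\[
E\cO_\sC=\colim_{\cO_\sC(G)}G/P,\qquad
E\cF_\sC=\colim_{\cF_\sC(G)^\op}G/C_G(P),\qquad
\sd\sC=\colim_{(\bar s\sC)^\op}G/N_G(\sigma).
\]
The three comparison functors are induced by the maps from these $G$-spaces to a point \cite[Section~6]{Hunt}. Their fixed points are well known \cite[Section~2, $(\dagger)$]{GS}:
\begin{equation}\label{eq:fixed}
(E\cO_\sC)^H\simeq\sC_{\ge H},\qquad(E\cF_\sC)^H\simeq\sC_{\le C_G(H)},\qquad(\sd\sC)^H\simeq\sC^H,
\end{equation}
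where $\sC^H$ consists of the members of $\sC$ normalised by $H$. Indeed, each fixed point space is the nerve of the category of $H$-fixed elements of the diagram. Up to passing to opposites, that category is equivalent to the displayed poset in the first two cases, and to its subdivision in the third.

\begin{theorem}\label{thm:main}
Attach to the subgroup, centraliser, and normaliser comparison functors the posets $\sC_{\ge E}$, $\sC_{\le C_G(E)}$, and $\sC^E$ respectively, for $E\in\cA_p(G)$. Each comparison functor
\begin{enumerate}
\item is fully faithful if and only if its posets are all $\F_p$-acyclic;
\item restricts to an equivalence from $\stmod_{kG}$ to the corresponding limit of $\infty$-categories $\stmod_{kH}$ if and only if its posets are all $\F_p$-acyclic and their fundamental groups have no non-trivial finite quotients;
\item is an equivalence if and only if its posets are all $\F_p$-acyclic and simply connected.
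\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (iii) follow from Theorem~\ref{thm:maps} and \eqref{eq:fixed}. For (ii) we use Theorem~\ref{thm:small}. The posets are finite, so their fundamental groups are finitely generated. By Malcev's theorem, finitely generated linear groups are residually finite. A finitely generated group therefore has a non-trivial finite-dimensional representation over $k$ if and only if it has a non-trivial finite quotient.
\end{proof}

\begin{remark}\label{rem:infinite}
The computation \eqref{eq:fixed} holds for any collection of finite subgroups of a discrete group. By Theorem~\ref{thm:rings}, parts (i) and (iii) hold for such collections in the setting of that theorem, with one set of conditions for each prime not invertible in $R$.
\end{remark}

In the cases covered by Hunt's theorem, the posets are contractible by \cite[Theorem~1.1]{GS}. That theorem leaves out the centraliser decompositions for $\cB_p(G)$ and $\cI_p(G)$, which turn out to depend on the group.

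\begin{example}
If $G$ is a $p$-group, then $\cB_p(G)=\cI_p(G)=\{G\}$. The centraliser decomposition exists if and only if every element of order $p$ is central. On the other hand, let $G=\mathrm{GL}_3(\F_2)$ and $p=2$. Every $C_G(E)$ is a Sylow subgroup or a Klein four-group, and these all lie in $\cB_2(G)\subseteq\cI_2(G)$. The posets $\sC_{\le C_G(E)}$ then have greatest elements, so both collections give centraliser decompositions.
\end{example}

\begin{example}
No single condition can govern all three decompositions, because all eight combinations occur. The collection $\cS_p(G)$ gives all three and the empty collection gives none. For $p=2$, the table supplies the other six cases. Every poset involved is empty or has at most two points, and those points are incomparable.
\begin{center}
\begin{tabular}{llccc}
$G$&$\sC$&subgroup&centraliser&normaliser\\ \hline
$D_8$&$\{D_8\}$&yes&no&yes\\
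$D_8$&$\{Z(D_8)\}$&no&yes&yes\\
$D_8$&$\{C_4\}$&no&no&yes\\
$S_3$&$\cS_2(G)\cup\{A_3\}$&yes&yes&no\\
$D_8\times C_3$&$\{D_8,C_3\}$&yes&no&no\\
$S_3\times C_3$&$\{A_3\times1,\,1\times C_3\}$&no&yes&no
\end{tabular}
\end{center}
\end{example}

For collections of non-trivial $p$-subgroups, each of our conditions is stronger than Dwyer's.

\begin{proposition}
If $\sC\subseteq\cS_p(G)$ and one of the three comparison functors is fully faithful, then $\sC$ is ample.
\end{proposition}

\begin{proof}
In the three cases respectively, consider the subposets
\begin{gather*}
\{(E,P):E\le P\}\subseteq\cA_p(G)\times\sC^\op,\qquad\{(E,P):E\le C_G(P)\}\subseteq\cA_p(G)\times\sC,\\
\{(E,\sigma):E\le N_G(\sigma)\}\subseteq\cA_p(G)\times\{\text{non-empty chains in }\sC\}.
\end{gather*}
Each is $G$-invariant and closed downwards. The fibres of the first projection are the posets of Theorem~\ref{thm:main}, up to opposites and subdivision, and so are $\F_p$-acyclic. The fibres of the second are $\cA_p(P)$, $\cA_p(C_G(P))$, or $\cA_p(N_G(\sigma))$. These are contractible, since the groups have non-trivial normal $p$-subgroups \cite[Section~2]{Quillen}. By the homological form of Quillen's fibre lemma \cite[Section~1]{Quillen}, both projections are mod $p$ homology equivalences. They remain so on homotopy orbits, and $\cA_p(G)$ is ample \cite{Dwyer}.
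\end{proof}

\begin{remark}
The converse fails. Let $\sC$ consist of the three Sylow $2$-subgroups of $G=C_2\times S_3$. This collection is ample, but for $E=Z(G)$ all three posets have three components. Restriction to the members of $\sC$ is also jointly conservative. That property alone therefore does not give a subgroup decomposition, and \cite[Theorem~B]{GP} should be read with a closure hypothesis on the collection, as is satisfied by families.
\end{remark}

We next specialise to collections closed under $p$-overgroups, such as the $p$-centric subgroups. The first two assertions below can also be deduced from \cite{Hunt} and \cite{GS}; the new part is the converse.

\begin{theorem}\label{thm:upward}
Let $\sC\subseteq\cS_p(G)$ be a collection closed under passage to $p$-overgroups. Then $\sC$ gives a subgroup decomposition if and only if it gives a normaliser decomposition. Both exist if $\cB_p(G)\subseteq\sC$. Conversely, if they exist, then $\cS_p(N_G(Q)/Q)$ is $\F_p$-acyclic for every $Q\in\cS_p(G)\setminus\sC$.
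\end{theorem}

\begin{proof}
Let $Q\in\cS_p(G)$. The map $P\mapsto PQ$ deformation retracts $\sC^Q$ onto $\sC_{\ge Q}$, so the first assertion follows from Theorem~\ref{thm:main}.

If $Q\in\sC$, then $\sC_{\ge Q}$ is contractible. If $Q\notin\sC$, then we have an inclusion
\begin{equation}\label{eq:inclusion}
\sC_{\ge Q}\hookrightarrow\cS_p(G)_{>Q}\simeq\cS_p(N_G(Q)/Q),
\end{equation}
where the equivalence is induced by $P\mapsto N_P(Q)/Q$. The Quillen fibres of the inclusion are the posets $\sC_{\ge Q'}$ with $Q'\in\cS_p(G)_{>Q}$. When $Q$ is not radical, the target is contractible. So if $\cB_p(G)\subseteq\sC$, downward induction and the fibre lemma show that every $\sC_{\ge Q}$ is contractible, and the decompositions exist.

Suppose now that they exist. For $Q\in\cS_p(G)$, choose a central subgroup $E\le Q$ of order $p$. The finite complex $\sC^E$ is $\F_p$-acyclic, so $\sC^Q=(\sC^E)^{Q/E}$ is $\F_p$-acyclic by Smith theory. Hence every $\sC_{\ge Q}$ is $\F_p$-acyclic. For $Q\notin\sC$, the fibre lemma then makes \eqref{eq:inclusion} a mod $p$ homology equivalence, and its target is $\F_p$-acyclic as well.
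\end{proof}

The rational form of Quillen's conjecture states that $\cS_p(H)\simeq\cA_p(H)$ has non-zero reduced rational homology whenever $H$ is finite and $O_p(H)=1$. Quillen proved it for solvable groups \cite{Quillen}, and the preprint \cite{OpenAI} announces a proof for all finite groups.

\begin{corollary}
Suppose that this conjecture holds for the groups $N_G(Q)/Q$ with $Q\in\cB_p(G)$. A collection as in Theorem~\ref{thm:upward} gives a subgroup or normaliser decomposition if and only if it contains $\cB_p(G)$.
\end{corollary}

\begin{proof}
A finite $\F_p$-acyclic complex is rationally acyclic, and $O_p(N_G(Q)/Q)=1$ when $Q$ is radical.
\end{proof}

Without a closure hypothesis, nothing constrains the posets in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:realise}
For every non-empty finite poset $K$, there is a collection $\sC$ of subgroups of $G=(\Z/p^2)^K$ such that $\sC_{\ge E}=\sC_{\le C_G(E)}=\sC^E\cong K$ for all $E\in\cA_p(G)$.
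\end{proposition}

\begin{proof}
For $a\in K$, let $P_a$ consist of the tuples $(n_b)_{b\in K}$ in which $p$ divides $n_b$ unless $b\le a$. The subgroups $P_a$ form a poset isomorphic to $K$. Each of them contains every element of order $p$, and $G$ is abelian.
\end{proof}

\begin{example}
Take $K$ to be the face poset of a triangulation of one of the following spaces.
\begin{enumerate}
\item The Poincar\'e homology sphere with an open ball removed. The comparison functors are fully faithful, but are not equivalences even on finite-dimensional modules.
\item The presentation complex of Higman's group \cite{Higman}. This group is infinite, has no non-trivial finite quotient, and has a balanced presentation, so the complex is acyclic. All three decompositions exist for $\stmod_{kG}$, and none exists for $\StMod_{kG}$.
\item A Moore space $S^2\cup_\ell e^3$ with $\ell\ne p$ prime. All three decompositions exist, although none of the spaces \eqref{eq:fixed} is contractible for $H\in\cA_p(G)$. These decompositions cannot be reached by maps that are homotopy equivalences on such fixed points.
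\end{enumerate}
\end{example}

\begin{corollary}
Fix $p$ and one of the three types of decomposition. No algorithm decides, given a finite abelian $p$-group $G$ and a collection $\sC$, whether $\sC$ gives a decomposition of $\StMod_{kG}$ of that type.
\end{corollary}

\begin{proof}
By a theorem of Novikov, no algorithm decides whether a finite simplicial complex is contractible; see \cite[Appendix~A]{Tancer}. Integral homology is computable. A complex with the integral homology of a point is contractible exactly when it is simply connected. By Theorem~\ref{thm:main}, this happens exactly when the collection that Proposition~\ref{prop:realise} attaches to its face poset gives a decomposition.
\end{proof}

\appendix
\section{Base change holds for all $G$-spaces}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:basechange}]
The base change map $f'_!g'^*\to g^*f_!$ is an equivalence if and only if its conjugate $f^*g_*\to g'_*f'^*$ is. Condition (I2) remains true when $Y'$ is any $G$-set, because the map can be tested on one orbit of $Y'$ at a time.

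We use the following consequence of \cite[Corollary~4.7.4.18]{HA}. Suppose that the components of a map between diagrams of $\infty$-categories have left (respectively, right) adjoints that commute with the transition functors. Then the induced functor on limits has a left (respectively, right) adjoint, computed termwise.

First let $g$ be a map of orbits. Colimits of $G$-spaces are stable under pullback, so $g'^*$ is the limit, over orbits $T\to X$, of the functors $\cM(T)\to\cM(T\times_YY')$. Each $T\times_YY'$ is a $G$-set, so by (I2) their right adjoints commute with the transition functors. Thus $g'_*$ is computed termwise. The restriction of $f^*g_*\to g'_*f'^*$ to $T$ is then the corresponding map for the composite $T\to Y$, which is an equivalence by (I2).

Now let $Y$ be arbitrary. The functor $f^*$ is the limit, over orbits $T\to Y$, of the functors $\cM(T)\to\cM(X\times_YT)$. By the case just proved, their left adjoints commute with the transition functors. Thus $f_!$ is computed termwise, which is the lemma for $Y'$ an orbit.

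For general $Y'$, restrict the base change map along each map from an orbit to $Y'$. The previous case, applied to both $f$ and $f'$, shows that every such restriction is an equivalence.
\end{proof}

\end{document}
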